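# A short proof of the phase transitions for extremal cuts in the configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhara, Mukherjee and Sen located the phase transitions of the $k$-section width and of the maximum cut in the configuration model. We give a short, self-contained proof of both theorems in full. The two supercritical statements, which take up most of the original proof, follow from one fact: after the deletion of any $\delta n$ edges, a non-bipartite component of almost the size of the giant remains. We prove this with a single exploration of the graph, Hoeffding's inequality and a union bound. No theorem about random graphs is assumed. A second moment condition is needed only for the subcritical Poisson limit.

## 1. Introduction

### 1.1 The theorem

Let $\mathbf d=(d_1,\dots,d_n)$ be non-negative integers, depending on $n$, with sum $2m$. Give vertex $v$ exactly $d_v$ half-edges and pair all half-edges uniformly at random. The resulting multigraph is the configuration model $G=\mathrm{CM}(\mathbf d)$. A loop is a cycle of length 1, and two parallel edges form a cycle of length 2. Let $n_j$ be the number of vertices of degree $j$. We use two conditions.

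**(A)** There is a probability distribution $(p_j)_{j\ge0}$ with $p_1>0$ and mean $\mu<\infty$ such that $n_j/n\to p_j$ for each $j$, and $2m/n\to\mu$.

**(B)** $\frac1n\sum_v d_v^2\to\sum_j j^2p_j<\infty$.

Define
$$g(x)=\sum_j p_jx^j,\qquad \nu=\frac1\mu\sum_j j(j-1)p_j\in[0,\infty],\qquad \eta=1-g(\xi),$$
where $\xi$ is the smallest solution in $[0,1]$ of $g'(x)=\mu x$.

The $k$-section width $w_k(G)$ is the least number of edges between different parts, over partitions of the vertices into $k$ parts whose sizes differ by at most one. The distance from bipartiteness, $\mathrm{DistBip}(G)=m-\mathrm{MaxCut}(G)$, is the least number of edges whose deletion makes $G$ bipartite. "Whp" means with probability tending to 1.

The function
$$I(t)=\tfrac{1+t}2\ln(1+t)+\tfrac{1-t}2\ln(1-t)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}$$
increases from $0$ to $\ln2$ on $[0,1]$. For $\mu>2$, define $t^\star\in(0,1)$ by $I(t^\star)=(2\ln 2)/\mu$, and put $c^\star(\mu)=t^\star\sqrt\mu/4$.

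**Theorem 1.** *Assume (A), and fix an integer $k\ge2$.*

- **(a)** *If $\eta<1/k$, then whp $w_k(G)\le k/2$. If also $p_0>0$, then whp $w_k(G)=0$.*
- **(b)** *If $\eta>1/k$, there is $\zeta>0$ such that whp $w_k(G)>\zeta n$.*
- **(c)** *If $\nu<1$ and (B) holds, then $\mathrm{DistBip}(G)$ converges in distribution to a Poisson variable with mean $\frac14\ln\frac{1+\nu}{1-\nu}$.*
- **(d)** *If $\nu>1$, there is $\delta>0$ such that whp $\mathrm{DistBip}(G)>\delta n$.*
- **(e)** *If $\mu>2$ and $c>c^\star(\mu)$, then whp $\mathrm{MaxCut}(G)\le n(\mu/4+c\sqrt\mu)$. Moreover $0<c^\star(\mu)<\sqrt\mu/4$, and $c^\star(\mu)\nearrow\sqrt{\ln2}/2$ as $\mu\nearrow\infty$.*

With (B) assumed throughout, this is due to Dhara, Mukherjee and Sen [6, Theorems 3.1 and 3.2, Remark 1]. Our $c^\star$ is their constant: with $t=4c/\sqrt\mu$, their defining inequality reads $2e^{-I(t)/2}<2^{1-1/\mu}$.

### 1.2 Previous proofs

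For Erdős–Rényi graphs, the $k$-section transition is due to Luczak and McDiarmid [11], and the Max-Cut transition to Coppersmith, Gamarnik, Hajiaghayi and Sorkin [5]. Gishboliner, Krivelevich and Kronenberg [7] sharpened the latter using a structure theorem for the giant component. Bollobás, Janson and Riordan [2, 3] extended to inhomogeneous random graphs the key fact of [11], that the giant is stable under deleting a few edges.

The only proof of Theorem 1 that I know of is the one in [6]. Its hard parts are (b) and (d), and they are proved separately.

- For (b), the giant is split into its 2-core and hanging trees. Both are approximated by local events, using branching-process couplings, path counting and a vertex-merging construction. The sparse cuts of the 2-core are then counted.
- For (d), the two colour classes of the giant are followed through several stages of vertex merging, and a union bound is taken.

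One could shorten (b) by quoting the exponential concentration theorem for the giant due to Bollobás and Riordan [4, Theorem 2]. That would move the work into their proof, which uses local approximation, switching concentration and sprinkling. It would also leave (d) to be proved.

### 1.3 What is new

We obtain (b) and (d) together from the following statement, proved from first principles in Section 2.

**Theorem 2.** *Assume (A) and $\nu>1$. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-\delta n}$. Every graph obtained from $G$ by deleting at most $\delta n$ edges has a non-bipartite component with at least $(\eta-\varepsilon)n$ vertices.*

The proof uses the standard exploration of the configuration model, as in Molloy and Reed [12] and Janson and Luczak [10]. Two observations make it short.

1. Whatever the order of exploration, the unreached vertices satisfy a product inequality. Their upper tails can therefore be bounded as if they were independent.
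2. We may thus choose the order so as to create odd cycles: always continue from the colour class that has more unpaired half-edges.

No 2-core, local approximation, sprinkling or giant component theorem enters the proof of (b) and (d). It also gives exponentially small failure probabilities and does not need (B). The same majority rule proves (e), replacing the exact enumeration and two-variable optimisation in [6].

Parts (a) and (c) follow familiar lines. We prove them without the results on component sizes, unicyclic components and cycle counts that [6] quotes.

### 1.4 Two standard facts

Write $d(W)=\sum_{v\in W}d_v$, and take $0^0=1$. By Scheffé's lemma, (A) implies $\sum_j(1+j)|n_j/n-p_j|\to0$. So the degrees are uniformly integrable, and uniformly for $x\in[0,1]$,
$$\frac1n\sum_vx^{d_v}\to g(x),\qquad \frac1n\sum_vd_vx^{d_v}\to xg'(x).\tag{1}$$

Next, $g'/\mu$ is the generating function of a distribution with mean $\nu$ and positive mass at $0$. The Galton–Watson process with this offspring distribution has extinction probability $\xi$. Hence the conditions $\nu>1$, $\xi<1$ and $\eta>0$ are equivalent. When they hold, strict convexity of $g'$ gives
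$$g'(x)<\mu x\qquad(\xi<x<1).\tag{2}$$

## 2. The supercritical statements

Call a half-edge *free* if it is not yet paired. An *exploration* builds $G$ in $m$ steps. At each step we choose a free half-edge, by any deterministic rule depending on the past, and pair it with a uniformly random other free half-edge. Each pairing arises from exactly one sequence of outcomes, so the result is uniform for every rule.

A vertex is *reached* once one of its half-edges is paired. Let $U_i$ be the set of unreached vertices after $i$ steps, and put
$$x_i=\sqrt{1-i/m}.$$

**Lemma 3.** *Assume (A) and fix $\theta>0$. For any exploration, with probability $1-e^{-\Omega(n)}$,*
$$|U_i|\le(g(x_i)+\theta)n\quad\text{and}\quad d(U_i)\le(x_ig'(x_i)+\theta)n\qquad\text{for all }0\le i\le m.\tag{3}$$

*Proof.* Fix a vertex set $W$. Suppose that all of $W$ is unreached and that $L$ half-edges are free. For $W$ to stay unreached in the next step, both the chosen half-edge and its partner must avoid $W$. This has conditional probability either $0$ or
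$$1-\frac{d(W)}{L-1}\le\Big(\frac{L-2}{L-1}\Big)^{d(W)}\le\Big(\frac{L-2}{L}\Big)^{d(W)/2},$$
by Bernoulli's inequality and $L(L-2)\le(L-1)^2$. The product over the first $i$ steps telescopes, giving
$$\mathbb P(W\subseteq U_i)\le\prod_{v\in W}x_i^{d_v}.\tag{4}$$

As Panconesi and Srinivasan [13] observed, such an inequality implies Chernoff–Hoeffding bounds. Take weights $y_v\in[0,K]$ and $\lambda>0$, and let $S=\sum_{v\in U_i}y_v$. By (4),
$$\mathbb E e^{\lambda S}=\sum_W\mathbb P(W\subseteq U_i)\prod_{v\in W}(e^{\lambda y_v}-1)\le\prod_v\Big(1+x_i^{d_v}(e^{\lambda y_v}-1)\Big).$$
Hoeffding's lemma [8] says that $\mathbb Ee^{\lambda X}\le\exp(\lambda\mathbb EX+\lambda^2K^2/8)$ when $0\le X\le K$. So the factor for $v$ is at most $\exp(\lambda y_vx_i^{d_v}+\lambda^2K^2/8)$. Markov's inequality with $\lambda=4t/(K^2n)$ gives, for $t>0$,
$$\mathbb P\Big(S\ge\sum_vy_vx_i^{d_v}+t\Big)\le e^{-2t^2/(K^2n)}.$$

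Choose $K\ge1$ so that, for large $n$, the degrees exceeding $K$ sum to at most $\theta n/3$. Apply the last bound with $t=\theta n/3$, once with $y_v=1$ and once with $y_v=d_v\mathbf 1\{d_v\le K\}$. Now (1) and a union bound over $i$ give (3). ∎

**Proposition 4.** *Assume (A) and $\nu>1$, and fix $\varepsilon>0$. With probability $1-e^{-\Omega(n)}$, $G$ has a non-bipartite component with at least $(\eta-\varepsilon)n$ vertices.*

*Proof.* Call a free half-edge *active* if its vertex is reached. We choose an active half-edge whenever there is one. By induction, all active half-edges after step $i$ then lie in a single component of the graph built so far. When there are any, call this component $C_i$.

If $C_i$ is bipartite, we choose the next half-edge from **a colour class of $C_i$ holding at least half of the active half-edges**. All remaining choices follow a fixed order.

After step $i$ there are $2mx_i^2$ free half-edges, so the number of active ones is
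$$A_i=2mx_i^2-d(U_i).$$
Choose $\xi<a<b<1$ with $1-g(a)-\mu(1-b^2)>\eta-\varepsilon/2$. By (2) there is $\theta\in(0,\varepsilon/4)$ such that $\mu x^2-xg'(x)\ge3\theta$ on $[a,b]$. Put
$$r=\lceil(1-b^2)m\rceil,\qquad s=\lfloor(1-a^2)m\rfloor.$$
Then $x_i\in[a,b]$ for $r\le i\le s$, and $s-r=\Omega(n)$. Let $n$ be large.

*Size.* Suppose (3) holds. Then $A_i\ge\theta n$ for all $r\le i\le s$. Hence $C_r\subseteq\dots\subseteq C_s$, and $C_s$ contains every vertex first reached in steps $r+1,\dots,s$. At most $2r$ vertices were reached earlier, so
$$|C_s|\ge n-2r-|U_s|\ge\big(1-\mu(1-b^2)-g(a)-\theta-o(1)\big)n\ge(\eta-\varepsilon)n.$$

*An odd cycle.* For $r\le i\le s$, let $B_i$ be the event that, for every $j\in[r,i]$, we have $A_j\ge\theta n$ and $C_j$ is bipartite. On $B_i$, the half-edge chosen next shares its colour class with at least $\theta n/2-1$ other active half-edges. Pairing it with any of them closes an odd cycle, and then $B_{i+1}$ fails. This has conditional probability at least
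$$\frac{\theta n/2-1}{2m}\ge\frac{\theta}{3\mu}.$$
Therefore $\mathbb P(B_s)\le(1-\theta/(3\mu))^{s-r}=e^{-\Omega(n)}$.

With probability $1-e^{-\Omega(n)}$, then, (3) holds and $B_s$ fails. In that case $C_s$ is non-bipartite and has at least $(\eta-\varepsilon)n$ vertices. The same is true of the component of $G$ containing it. ∎

It remains to take a union bound over the deleted edges, as is done for Max-Cut in [5, 6].

*Proof of Theorem 2.* Call a graph *bad* if it has no non-bipartite component with at least $(\eta-\varepsilon)n$ vertices. Let $Q_n(\delta)$ be the probability that $G$ can be made bad by deleting at most $\delta n$ edges.

For a fixed set $F$ of half-edges of even size, let $\mathbf d^F$ be the degree sequence left when $F$ is removed. Conditional on $F$ being paired within itself, the other half-edges are paired uniformly, so they form $\mathrm{CM}(\mathbf d^F)$. Hence
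$$Q_n(\delta)\le\sum_{F:\ |F|\le2\delta n}\mathbb P\big(\mathrm{CM}(\mathbf d^F)\text{ is bad}\big).\tag{5}$$

Suppose the theorem is false. Then along some subsequence of $n$ there are $\delta_n\to0$ with $Q_n(\delta_n)>e^{-\delta_nn}$. Since $m=O(n)$, the sum in (5) for $\delta=\delta_n$ has $e^{o(n)}$ terms. So along this subsequence there are deterministic sets $F_n$ of size $o(n)$ with
$$\mathbb P\big(\mathrm{CM}(\mathbf d^{F_n})\text{ is bad}\big)\ge e^{-o(n)}.$$
Put $F_n=\varnothing$ for all other $n$. Removing $o(n)$ half-edges preserves (A) with the same $(p_j)$. Thus the sequence $\mathbf d^{F_n}$ contradicts Proposition 4. ∎

*Proof of Theorem 1(b) and (d).* Part (d) is immediate from Theorem 2. For (b), note that $\eta>1/k$ implies $\nu>1$, and take $0<\varepsilon<\eta-1/k$. Deleting the cross edges of a $k$-section leaves only components with at most $\lceil n/k\rceil<(\eta-\varepsilon)n$ vertices. By Theorem 2, whp every $k$-section therefore has more than $\delta n$ cross edges. ∎

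## 3. High density: proof of Theorem 1(e)

Fix a partition of the vertices into two sides, and let $X$ be the number of edges between them. Explore $G$, always choosing a half-edge from a side that holds at least half of the free half-edges.

When $2j$ half-edges are free, the new edge crosses with conditional probability at most $j/(2j-1)$. So for $\lambda>0$,
$$\mathbb Ee^{\lambda X}\le\prod_{j=1}^m\frac{j-1+je^\lambda}{2j-1}\le\Big(\frac{1+e^\lambda}2\Big)^m\prod_{j=1}^m\frac{2j}{2j-1}\le2m\Big(\frac{1+e^\lambda}2\Big)^m.$$
For $0<t<1$, take $e^\lambda=(1+t)/(1-t)$. Markov's inequality and a union bound over the partitions give
$$\mathbb P\big(\mathrm{MaxCut}(G)\ge(1+t)m/2\big)\le2^n\cdot2m\,e^{-mI(t)}.\tag{6}$$

Given $c>c^\star(\mu)$, choose $t$ with $t^\star<t<\min\{1,4c/\sqrt\mu\}$. The right side of (6) tends to $0$, because $\mu I(t)/2>\ln2$. Also $(1+t)m/2\le n(\mu/4+c\sqrt\mu)$ for large $n$. This proves the bound on the maximum cut.

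Since $0<t^\star<1$, we have $0<c^\star(\mu)<\sqrt\mu/4$. Finally,
$$c^\star(\mu)^2=\frac{\ln2}8\cdot\frac{(t^\star)^2}{I(t^\star)}.$$
As $\mu\nearrow\infty$ we have $t^\star\searrow0$, and the power series shows that $I(t^\star)/(t^\star)^2\searrow1/2$. Hence $c^\star(\mu)\nearrow\sqrt{\ln2}/2$. ∎

## 4. Small $k$-sections: proof of Theorem 1(a)

As in [6, 11], we pack whole components into the parts and use the smallest ones to balance the sizes.

**Large components.** Let $N$ be the number of vertices in components with more than $\sqrt n$ vertices. We show that $N/n\to\eta$ in probability.

Let $T$ be the random ordered tree whose root has $j$ children with probability $p_j$, and whose other vertices independently have $j-1$ children with probability $jp_j/\mu$. It is finite with probability $g(\xi)=1-\eta$.

Fix a finite ordered tree $\tau$, and reveal the component of a uniformly random vertex of $G$ breadth first. The root has degree $j$ with probability tending to $p_j$. Each of a bounded number of pairings hits a new vertex of degree $j$ with conditional probability
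$$\frac{jn_j-O(1)}{2m-O(1)}\to\frac{jp_j}{\mu}.$$
So the component is $\tau$ with probability tending to $\mathbb P(T=\tau)$. Summing over $\tau$ and using Fatou's lemma gives $\mathbb EN/n\le\eta+o(1)$.

On the other hand, $\mathbb E(\eta-N/n)^+\to0$. This follows from Proposition 4 if $\eta>0$, and is trivial if $\eta=0$. Therefore
$$\mathbb E|N/n-\eta|=\mathbb E(N/n-\eta)+2\,\mathbb E(\eta-N/n)^+\to0.$$

**Isolated edges.** Consider an exploration that chooses a half-edge at a vertex of degree one in each of its first $\lfloor n_1/4\rfloor$ steps. At each of these steps, at least $n_1/2$ other such half-edges are free. So each step creates an isolated edge with conditional probability at least $n_1/(4m)$, which tends to $p_1/(2\mu)>0$. By comparison with a binomial variable, whp $G$ has at least $\gamma n$ isolated edges, for some fixed $\gamma>0$.

**Packing.** Suppose $\eta<1/k$. Take $k$ bins with capacities $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, summing to $n$, and set the isolated edges aside. Whp the following steps succeed.

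1. Put all components with more than $\sqrt n$ vertices in the first bin. They fit because $N\le\lfloor n/k\rfloor$.
2. Insert the other components one at a time. The total unused capacity is always at least $2\gamma n>k\sqrt n$, so some bin has room.
3. Insert isolated edges until each bin has at most one empty place. At most $k$ places remain, so at most $k/2$ isolated edges remain. Put their endpoints in the empty places.

Only these last edges are cut, so $w_k(G)\le k/2$. If $p_0>0$, set aside the isolated vertices instead of the isolated edges. They fill the bins exactly, and no edge is cut. ∎

## 5. The Poisson limit: proof of Theorem 1(c)

We show that whp the cycles are vertex-disjoint. We then count the odd ones by the method of moments, as in Bollobás [1].

Put $f_v=d_v(d_v-1)$, and let $S_j=\sum f_{v_1}\cdots f_{v_j}$, summed over ordered $j$-tuples of distinct vertices. Any $j$ given disjoint pairs of half-edges all occur with probability
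$$\pi_j=\prod_{i=0}^{j-1}\frac1{2m-1-2i}.$$
So the number $Z_j$ of cycles of length $j$ has mean $\pi_jS_j/(2j)$. Conditions (A) and (B) make the squared degrees uniformly integrable, and give
$$\Delta:=\max_vd_v=o(\sqrt n),\qquad \nu_n:=\frac{S_1}{2m-1}\to\nu<1.$$

**Long cycles.** We use Maclaurin's inequality, as in [6, 9]. It says that the average product of $j$ out of $M$ non-negative numbers is at most the $j$th power of their mean.

Let $M$ be the number of vertices of degree at least 2. For large $n$ there is a vertex of degree one, so $2M\le2m-1$. For $j\le M$ we get
$$S_j\le S_1^j\prod_{i=0}^{j-1}\Big(1-\frac iM\Big)\le S_1^j\prod_{i=0}^{j-1}\Big(1-\frac{2i}{2m-1}\Big)=\frac{\nu_n^j}{\pi_j}.$$
For $j>M$ we have $Z_j=0$. Thus
$$\mathbb EZ_j\le\nu_n^j\qquad\text{for all }j\ge 1.\tag{7}$$

**Intersecting short cycles.** Let $H$ be a fixed multigraph whose degrees $h_u$ are all at least 2. It has $e(H)=\sum_uh_u/2$ edges, and $\sum_vd_v^{h}=O(n\Delta^{h-2})$ for $h\ge2$. So the expected number of copies of $H$ in $G$ is at most
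$$\pi_{e(H)}\prod_u\sum_vd_v^{h_u}=O\Big(\prod_u(\Delta/\sqrt n)^{h_u-2}\Big).\tag{8}$$
This is $o(1)$ if some $h_u\ge3$. That is the case whenever $H$ is a union of distinct cycles that are not pairwise vertex-disjoint. In particular, for fixed $K$, whp the cycles of length at most $K$ are vertex-disjoint.

**Counting.** Let $Y_K$ be the number of odd cycles of length at most $K$. Its $\ell$th factorial moment is the expected number of ordered $\ell$-tuples of distinct such cycles. By (8), the tuples that are not vertex-disjoint contribute $o(1)$. The disjoint tuples with lengths $j_1,\dots,j_\ell$, of sum $j$, contribute
$$\frac{\pi_jS_j}{\prod_i2j_i}\ \longrightarrow\ \prod_{i=1}^\ell\frac{\nu^{j_i}}{2j_i},$$
because $0\le S_1^j-S_j\le j^2\Delta^2S_1^{j-1}=o(n^j)$. So the $\ell$th factorial moment tends to $\Lambda_K^\ell$, where
$$\Lambda_K=\sum_{j\le K,\ j\text{ odd}}\frac{\nu^j}{2j}.$$
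Hence $Y_K$ converges in distribution to $\mathrm{Poisson}(\Lambda_K)$.

If all cycles of $G$ are vertex-disjoint and have length at most $K$, then $\mathrm{DistBip}(G)=Y_K$. By (7) and (8),
$$\limsup_{n\to\infty}\mathbb P\big(\mathrm{DistBip}(G)\ne Y_K\big)\le\sum_{j>K}\nu^j.$$
As $K\to\infty$, this bound tends to $0$ and $\Lambda_K\to\frac14\ln\frac{1+\nu}{1-\nu}$. This proves (c) and completes the proof of Theorem 1. ∎

**Remark.** Proposition 4 and the limit $N/n\to\eta$ recover the giant component theorem under (A): the largest component has $(\eta+o_{\mathbb P}(1))n$ vertices and the second largest has $o_{\mathbb P}(n)$. Theorem 2, applied with $\varepsilon/2$, then gives the main structural result of [6], its Proposition 4.3: whp more than $\delta n$ edges cross every partition of the giant into two sets of at least $\varepsilon n$ vertices each.
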